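\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bad}{\one_{\rm bad}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Learning to Optimize from Imperfect Examples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study inverse parametric optimization with $d$ parameters when a fraction
$\eta$ of the example solutions may be arbitrarily wrong. For any problem with
a linear optimization oracle, and parameters of polylogarithmic precision, we
learn to predict the chosen solution with error $\alpha\eta$ in time
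$\eta^{-O(1)}\exp(\widetilde O(\sqrt{d/\alpha}))$, for all $\alpha$ between a
polylogarithm and $d$. The classical sampling method has exponent $d/\alpha$,
even for learning a halfspace. We also show that our exponent is optimal in the
oracle model, up to polylogarithmic factors.
\end{abstract}

\section{Introduction}

Suppose that a navigation program watches a driver for a year and then tries to
suggest the routes that the driver would have picked. Most of the recorded trips
minimize some fixed combination of time, distance, tolls, and so on. A few do
not: the driver missed an exit, or stopped to visit a friend. The program is not
told which trips these are. How much harder do they make its job?

Eppstein~\cite{Epp} formulated the error-free version of this task as {\em
inverse parametric optimization}. He showed that the ellipsoid method solves it
in polynomial time, with any number of parameters, whenever the underlying
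optimization problem can be solved in polynomial time. He also pointed out the
difficulty caused by inputs that no parameter setting explains. A single wrong
example can produce such an input.

To state the problem with errors, we represent an {\em instance} by a finite set
$Y\subset\R^d$. Its members are the cost vectors of the feasible solutions, and
solutions with equal vectors are identified. Under parameters $p$, solution $y$
has weight $p\cdot y$. The set $Y$ may be exponentially large, and we access it
only through an oracle $\opt(Y,p)$ that returns a member of minimum weight. An
{\em example} is a pair $(Y,y)$ with $y\in Y$.

\begin{defn}
Let $0<\gamma\le1$. A unit vector $p$ explains $(Y,y)$ with margin $\gamma$ if
$p\cdot(y'-y)\ge\gamma|y'-y|$ for every $y'\in Y$. Equivalently, $y$ stays
optimal when $p$ is moved by a Euclidean distance of at most $\gamma$.
\end{defn}

We receive independent examples from an arbitrary unknown distribution. We are
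promised that some unknown $p^*$ explains all but a fraction $\eta$ of the
distribution with margin $\gamma$, and we call the examples that it explains
{\em clean}. We must produce a rule that predicts $y$ from $Y$. The {\em error}
of the rule is the probability that it fails on a new example, and we achieve
{\em ratio} $\alpha$ if, with probability at least $2/3$, our rule has error at
most $\alpha\eta$. The rule need not consist of a single parameter vector.

This formulation includes several familiar problems:

\begin{itemize}
\item For paths, spanning trees, or matchings, $y$ is the sum of the cost
vectors of the chosen edges. If the costs and parameters are polynomially
bounded integers, every unique optimum has an inverse polynomial margin.

\item For a linear classifier with many classes, such as one that chooses among
all parse trees of a sentence, $Y$ has one feature vector per class.

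\item When $Y=\{x,-x\}$, predicting $y$ means predicting a label for the point
$x$. We obtain the problem of agnostically learning a halfspace under an
arbitrary distribution~\cite{KSS}.
\end{itemize}

\subsection{New Results}

Let $L=\lceil\log_2(2d/\gamma)\rceil$. This is roughly the number of bits needed
for each parameter. We prove the following:

\begin{itemize}
\item For an absolute constant $C$ and every $\alpha$ with $CL^5\le\alpha\le d$,
we can achieve ratio $\alpha$ in time
$$\eta^{-O(1)}\exp\bigl(O(L^{9/2}\sqrt{d/\alpha})\bigr).$$
This applies to all of the problems above, with no assumption on the
distribution of instances or on the nature of the wrong examples
(Theorem~\ref{main}).

\item Every algorithm that achieves ratio $\alpha$ needs
$\exp(\Omega(\sqrt{d/\alpha}))$ oracle calls, even when $L=O(\log d)$
(Theorem~\ref{lower}). In particular, polynomially many calls cannot give a
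ratio of $o(d/\log^2d)$.
\end{itemize}

Thus, at polylogarithmic precision and throughout this range of $\alpha$, the
complexity of the general problem is $\exp(\widetilde\Theta(\sqrt{d/\alpha}))$.
We assume that $d$, $\gamma$, $\eta$, and $\alpha$ are known. Our time bounds
count oracle calls and operations on real numbers, with Gaussian and uniform
sampling and the diagonalization of symmetric matrices as polynomial-time
primitives.

\subsection{Relation to Previous Work}

The standard way to tolerate arbitrary errors, due to Kearns and Li~\cite{KL},
is to draw about $d/(\alpha\eta)$ examples and hope that all are clean. This
takes about $\exp(d/\alpha)$ trials. For halfspaces it yields the ratio
$O(d/\log d)$ in polynomial time (see~\cite{DLS}), and for small margins and
$\alpha$ in our range it is the best published tradeoff that we know of. We
replace its exponent by the square root, apart from the power of $L$. Finding
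parameters that nearly minimize the number of violated constraints is
NP-hard~\cite{ABSS}. Even for unrestricted prediction rules, no constant ratio
is achievable in polynomial time, under an assumption on random constraint
satisfaction problems~\cite{Dan}.

Other bounds are known in related settings. Halfspaces can be learned with ratio
$\alpha$ in time exponential in $\widetilde O(1/(\alpha\gamma)^2)$~\cite{BS,DKM},
which is useful when the margin is large. Diakonikolas, Kane, and Ren~\cite{DKR}
obtain exponent $\widetilde O(d^{1/3}\alpha^{-2/3})$ for disjunctions.
Esfandiari and Hajiaghayi~\cite{EH} learn halfspaces and their compositions on
the Boolean cube in time $2^{O(d/\log\log d)}$. Their algorithm needs no margin
and has small additive error, so its guarantee is stronger than ours but its
running time is much larger. Work on online inverse optimization, such as that
of Gupta et al.~\cite{GGL}, bounds the excess weight of the recommended
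solutions, a different goal from predicting the solution itself.

The closest algorithms to ours are those of Alman, Patel, and
Servedio~\cite{APS} and Lu~\cite{Lu}, which learn intersections of two
halfspaces from error-free labels in time $2^{\widetilde O(\sqrt d)}$. As they
do, we make lucky Gaussian guesses to find a region with biased labels, and then
apply boosting. Their guesses single out points far from a separating
hyperplane. In our problem those may be exactly the points whose labels have
been corrupted, so we must instead remove their influence, on both sides of the
hyperplane at once.

We also borrow several general ideas. Our small random reweightings are a
discrete form of Eldan's stochastic localization~\cite{Eld}. Reweighting and
Gaussian rounding give square root exponents in work related to the log-rank
conjecture~\cite{Lov,Rot,BKS}, and our quantity $\Gamma$ is an averaged version
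of the factorization norm used in~\cite{Rot}. Section~\ref{cand} uses the usual
volume argument for version spaces, and Section~\ref{choose} uses logistic
boosting~\cite{CSS}. The random sets in our lower bound are like those used for
set disjointness by Babai, Frankl, and Simon~\cite{BFS}.

\section{Candidate Solutions}\label{cand}

We first reduce the exponentially many solutions of an instance to a list that
probably contains the right one. The later sections show how to choose from this
list.

For an example $(Y,y)$, let $K(Y,y)$ be the polyhedral cone of parameters for
which $y$ is optimal. One oracle call either shows that a point is in this cone
or separates it from the cone. At interior points of the cone, $y$ is the unique
optimum. If the example is clean, the cone contains the ball of radius $\gamma$
around $p^*$. We need the following consequence of ellipsoidal rounding and
random walks in convex bodies.

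\begin{lemma}[\cite{GLS,DFK}]\label{sample}
Suppose that a convex body in $\R^d$ is given by a separation oracle, lies in
the ball of radius $2$ around the origin, and contains some ball of radius
$\gamma$. Then we can sample from it, within total variation distance $\rho$ of
uniform, in time polynomial in $d$, $L$, and $1/\rho$.
\end{lemma}

We always stop this sampler at its time bound, so that we can also run it on
bodies that contain no such ball.

\begin{lemma}\label{hit}
Suppose that at most a fraction $\beta\le1/2$ of a distribution on examples is
not clean. Let $k=\lceil\sqrt{dL/\beta}\,\rceil$ and
$\rho=\frac12\exp(-3\sqrt{\beta dL}-1)$. From $k$ examples, in time polynomial
in $d$, $L$, $k$, and $1/\rho$, we can generate a random vector $z$ such that
$\opt(Y,z)=y$ with probability at least $\rho$ for an independent example
$(Y,y)$.
\end{lemma}

\begin{proof}
Let $V_j$ be the intersection of the ball of radius $2$ with the cones of the
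first $j$ examples. Choose $j$ uniformly from $\{0,\dots,k-1\}$ and sample $z$
from $V_j$. Example $j+1$ can play the role of the independent example.

All $k$ examples are clean with probability at least $e^{-2\beta k}$. In that
case the product of the $k$ ratios ${\rm vol}(V_{j+1})/{\rm vol}(V_j)$ is at
least $(\gamma/2)^d$, so their average is at least
$(\gamma/2)^{d/k}\ge e^{-dL/k}$. An exactly uniform $z$ therefore lies in the
interior of the next cone with probability at least
$e^{-2\beta k-dL/k}\ge2\rho$. Using Lemma~\ref{sample} loses at most $\rho$.
\end{proof}

For a set $Z$ of parameter vectors, write $Z(Y)=\{\opt(Y,z):z\in Z\}$, and say
that $Z$ {\em covers} $(Y,y)$ if $y\in Z(Y)$. Let $\epsilon=\alpha\eta$, which
we may assume to be less than one.

\begin{lemma}\label{list}
Let $8\le\alpha\le d$. With probability at least $0.99$ we can find a set $Z$
that covers all but a fraction $\epsilon/4$ of the examples and has size at most
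$N=\exp(O(\sqrt{dL/\alpha}))\log(2/\epsilon)$. The time is polynomial in $N$,
$d$, $L$, and $1/\epsilon$.
\end{lemma}

\begin{proof}
Start with $Z$ empty, and take $k$ and $\rho$ from Lemma~\ref{hit} with
$\beta=4/\alpha$. In each of $N$ rounds, draw $\lceil8k/\epsilon\rceil$ new
examples. If at least $k$ are uncovered, apply Lemma~\ref{hit} to the first $k$
of these and add the resulting vector to $Z$.

While the uncovered fraction exceeds $\epsilon/4$, a round finds enough examples
with probability at least $1/2$, and at most a fraction $\beta$ of the uncovered
distribution is not clean. Such a round multiplies the uncovered fraction by at
most $1-\rho/2$ in expectation. The probability that it still exceeds
$\epsilon/4$ at the end is thus at most $(4/\epsilon)(1-\rho/2)^N\le0.01$.
\end{proof}

\section{Biased Regions}\label{region}

To compare two candidates we must predict the sign of a linear function of their
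difference. In this section we show how to do so with a small advantage.

We are given a distribution $\mu_0$ on finitely many pairs $(x,\chi)$, where $x$
is a unit vector and $\chi=\pm1$. There is an unknown vector $p$ with $|p|\le1$,
and we write $u=p\cdot x$. A pair is {\em bad} if $\chi u<\gamma$. We assume
that the bad pairs have probability at most $\beta$, where
$$1/d\le\beta\le c^2/L^5 .$$
Our analysis uses a large absolute constant $R$, and the absolute constant $c>0$
is chosen sufficiently small after $R$. Put
$$D=200L^2,\qquad \kappa=\frac{c}{L^{5/2}\sqrt{\beta d}},\qquad
T=\lceil8L/\kappa\rceil+1 .$$
In particular $\kappa L\le1/32$ and $R\beta\le1$. We work within the span of the
points, replacing $p$ by its projection onto that span.

If $|u|$ had about the same size at all points, then $\E[\chi u]$ would be
positive, and some coordinate of $x$ would be correlated with the label. This
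can fail because a few bad points may have very large values of $|u|$. We will
reweight the points until the third absolute moment of $u$ is small enough to
rule that out. Since we do not know $p$, we have to guess each reweighting, and
our task is to show that only $T$ guesses are needed.

The argument is based on the asymmetric function
$$F(u)=2u^2+u|u|,$$
which satisfies
\begin{equation}\label{F}
u^2\le F(u)\le3u^2,\qquad |u|^3=uF(u)-2u^3 .
\end{equation}
Roughly speaking, when $\E[uF(u)]$ is far from zero, some reweighting decreases
$\E F(u)$. When $\E u^3$ is far from zero, we can instead find better
coordinates for the problem. If neither kind of progress is available, then
(\ref{F}) bounds $\E|u|^3$.

\subsection{Reweighting Algorithm}

A {\em state} consists of a distribution $\mu$, with the same support as
$\mu_0$, and a positive definite matrix $B$. Expectations and covariances refer
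to $\mu$ unless marked otherwise. Define
$$\Sigma=\E\,xx^\top,\qquad v^2=\E u^2,\qquad
\Gamma=(p^\top Bp)\tr(B^{-1}\Sigma),\qquad m=v^2/\Gamma .$$
The Cauchy--Schwarz inequality gives $\Gamma\ge v^2$.

We may apply an invertible linear map to the points, transforming $p$ and $B$ so
as to preserve $u$ and $p^\top Bp$, and we may multiply $B$ by a positive
scalar. Neither operation changes $\Gamma$. In this way we can compute, without
knowing $p$, {\em standard coordinates} in which
$$B=I,\qquad \Sigma={\rm diag}(\sigma_1,\sigma_2,\dots),\qquad\tr\Sigma=1 .$$
In these coordinates $\Gamma=|p|^2$. Writing $\hat p=p/|p|$, we have
$m=\hat p^\top\Sigma\hat p$.

We divide the standard coordinates into $J=\lceil\log_2d\rceil+1\le L$ {\em
bands}. Let $s_b=2^{1-b}$. For $b<J$, band $b$ contains the coordinates with
$s_b/2<\sigma_i\le s_b$. Band $J$ contains those with $\sigma_i\le s_J$. Empty
bands are ignored. Let $\Pi_b$ be the projection onto band $b$, and let
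$\Pi_{\ge b}$ and $\Pi_{>b}$ be the corresponding sums of projections. Write
$x_b=\Pi_bx$, $\hat p_b=\Pi_b\hat p$, and $t_b=\E|x_b|^2$. The function
$$\omega(x)=\one\Bigl[\,\sum_b|x_b|^2/t_b\le D\Bigr]$$
excludes unusually long points. By Markov's inequality,
$\Pr[\omega=0]\le L/D$. A {\em random test} for band $b$ is a function
$$f(x)=\omega(x)\,\sign(g\cdot x_b)\,\one\bigl[\,|x_b|\ge r\sqrt{Dt_b}\,\bigr],$$
where $g$ is a standard Gaussian vector in that band, $r$ is uniform in $(0,1)$,
and $\sign(0)=1$.

One run of our algorithm is as follows.

\begin{enumerate}
\item Set $\mu=\mu_0$ and $B=I$.
\item Repeat $T$ times:
\begin{enumerate}
\item Choose $\lambda$ uniformly from $\{0,1,2,4,\dots,2^{24L}\}$. In standard
coordinates, set $B=I+\lambda\Sigma$.
\item Pass to standard coordinates for the new state. Record $\mu$ and $\omega$.
\item Choose uniformly a band $b$, a projection
$\Pi\in\{\Pi_b,\Pi_{\ge b},\Pi_{>b}\}$, and two numbers $\xi,\zeta\in\{-1,0,1\}$.
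With probability $1/2$ let $f=\omega$, and otherwise let $f$ be a random test
for band $b$.
\item Compute $\Delta=\E[(f-\E f)\,xx^\top]$ and $H=\Pi\Delta\Pi/s_b$. Multiply
$\mu$ by $1+\xi(f-\E f)/4$, and set $B=I+\zeta H/16$.
\end{enumerate}
\end{enumerate}

The multiplier in step (d) has mean one and lies in $[1/2,3/2]$. Moreover
$-2\Sigma\preceq\Delta\preceq2\Sigma$ and $\Pi\Sigma\Pi\preceq s_bI$, so
$\|H\|\le2$. Hence each step produces a valid state.

\subsection{Potential Function}

We measure progress by a potential that depends on $p$ and is used only in the
analysis. For $\tau>0$ let
$$\psi_1=\frac{4L}{\beta}\,\bad\,e^{-\tau|u|},\qquad
\psi_2=\frac{\tau^2F(u)}{R\beta},$$
and define
$$\Phi=\ln\Gamma+\min_{\tau>0}\bigl(\E\psi_1+\E\psi_2-\ln\tau\bigr).$$
The minimum exists because $\E F(u)>0$. One may think of $1/\tau$ as the scale
above which values of $u$ have been made rare. The term $\psi_1$ keeps the bad
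points below that scale from gaining too much weight.

For a given state, $\tau$ will always denote a minimizer, and we put
$$\nu=\E[\bad\,e^{-\tau|u|}],\qquad X=\E\psi_2 .$$
Setting the derivative with respect to $\tau$ equal to zero gives
\begin{equation}\label{tau}
\E[\,|u|\,\psi_1]=(2X-1)/\tau,\qquad\mbox{and hence}\qquad X\ge1/2 .
\end{equation}

Call a state {\em good} if $\Phi\le5L$ and $v^2\ge\gamma^2/4$. The initial state
is good: it has $v^2\ge(1-\beta)\gamma^2$ and $\Gamma\le1$, and substituting
$\sqrt\beta$ for $\tau$ gives $\Phi\le4L+3/R+\frac12\ln d\le5L$.

\begin{lemma}\label{good}
In a good state,
$$\Phi\ge-3L,\qquad\nu\le2\beta,\qquad\E\psi_1+X\le16L,\qquad m\ge e^{-8L},$$
and the bad pairs have probability at most $1/2$. Any step that does not
increase $\Phi$ leads to another good state.
\end{lemma}

\begin{proof}
We have $\tau^2=XR\beta/\E F(u)\le4X/\gamma^2$, so $\ln\tau\le X/2+L$. Therefore
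$$5L\ge\Phi\ge\ln\Gamma-L+4L\nu/\beta+X/2 .$$
Also $\ln\Gamma\ge\ln v^2\ge-2L$. It follows that $\Phi\ge-3L$, that
$4L\nu/\beta+X/2\le8L$, and that $\ln\Gamma\le6L$. These imply the four bounds.

Separating the bad pairs according to whether $\tau|u|\le1$, we find that their
probability is at most $e\nu+\tau^2v^2\le6\beta+16LR\beta\le1/2$. So in fact
$v^2\ge\gamma^2/2$, and one step can at worst halve $v^2$.
\end{proof}

Call a state {\em balanced} if $\tr\Sigma^2\le8m$ in standard coordinates. The
purpose of step (a) is to obtain this property.

\begin{lemma}\label{balance}
From any good state, some choice of $\lambda$ in step (a) leads to a balanced
state without increasing $\Phi$.
\end{lemma}

\begin{proof}
For real $\lambda\ge0$ put
$$W=1+\lambda m,\qquad U=\sum_i\frac{\sigma_i}{1+\lambda\sigma_i},\qquad
Q=\sum_i\frac{\sigma_i^2}{(1+\lambda\sigma_i)^2}.$$
The step multiplies $\Gamma$ by $WU$ and leaves the rest of $\Phi$ unchanged.
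In the new standard coordinates, the ratio $\tr\Sigma^2/m$ becomes
$q(\lambda)=QW/(Um)$. Differentiation gives
$$\frac{d}{d\lambda}\ln(WU)=\frac mW\,(1-q(\lambda)).$$
Let $\lambda^*$ be the least $\lambda\ge0$ with $q(\lambda)\le2$. Up to that
point the derivative is at most $-m/W$, so $WU\le1/W\le1$. But $WU\ge m$ always,
since $\Gamma$ cannot fall below $v^2$. Hence $\lambda^*$ exists and
$\lambda^*\le1/m^2\le2^{24L}$.

Take the largest available $\lambda\le\lambda^*$. It does not increase $\Gamma$.
Since $\sigma_i\le1$, we have $1+\lambda^*\sigma_i\le2(1+\lambda\sigma_i)$ for
each $i$. Thus $Q(\lambda)\le4Q(\lambda^*)$, while $W(\lambda)\le W(\lambda^*)$
and $U(\lambda)\ge U(\lambda^*)$. So $q(\lambda)\le8$.
\end{proof}

Call a good balanced state {\em stuck} if the probability that steps (c) and (d)
decrease $\Phi$ by at least $\kappa$ is less than $\kappa^4/(54L)$.

\begin{lemma}\label{luck}
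A run reaches a stuck state at step (b) with probability at least $2^{-O(LT)}$.
\end{lemma}

\begin{proof}
Consider an iteration that starts in a good state. By Lemmas \ref{good}
and~\ref{balance}, with probability at least
$\kappa^4/(54L(24L+2))=2^{-O(L)}$ it either reaches a stuck state at step (b),
or ends in a good state with $\Phi$ smaller by at least $\kappa$. The second
outcome cannot occur $T$ times in a row, since $-3L\le\Phi\le5L$ in good states.
\end{proof}

\subsection{Stuck States}

We now show that in a stuck state the labels are correlated with $u$. Fix such a
state and use its standard coordinates. Through Lemma~\ref{corr}, the constants
hidden by $O$-notation do not depend on $R$ or $c$.

Each combination of the discrete choices in step (c) has probability at least
$1/(54L)$. So for any fixed combination, a random test decreases $\Phi$ by
$\kappa$ or more with probability less than $\kappa^4$, and the choice
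$f=\omega$ never does.

Since the state is balanced, $m\ge1/(8d)$, and for every band
\begin{equation}\label{bands}
s_bt_b\le16m,\qquad s_b|\hat p_b|^2\le8m .
\end{equation}
For $b<J$ these follow from $s_b<2\sigma_i$, and for $b=J$ they follow from
$s_J\le1/d\le8m$. Our error terms will be multiples of
$$A=(1+\kappa\sqrt d)\,v .$$
Note that $\kappa\sqrt\Gamma=\kappa v/\sqrt m=O(A)$.

Let $a_b=\hat p_b\cdot x$, so that $u=\sqrt\Gamma\sum_ba_b$. A random test $f$
for band $b$ satisfies, at every point $x$,
$$\E_{g,r}\bigl[(g\cdot\hat p_b)f(x)\bigr]=\sqrt{\frac2{\pi Dt_b}}\;\omega\,a_b .$$
Indeed, for $x_b\ne0$ the average over $g$ contributes
$\sqrt{2/\pi}\,a_b/|x_b|$, and when $\omega=1$ the average over $r$ contributes
$|x_b|/\sqrt{Dt_b}$. By Cauchy--Schwarz, every function $G$ of $(x,\chi)$
therefore satisfies
\begin{equation}\label{avg}
|\Cov(\omega a_b,G)|\le O(L)\,\sqrt{t_b}\,|\hat p_b|\,
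\bigl(\E_{g,r}\Cov(f,G)^2\bigr)^{1/2}.
\end{equation}
This lets us pass from the tests, which the algorithm can generate, to the
unknown function $u$.

\begin{lemma}\label{cube}
In a stuck state, $|\E[\omega u^3]|=O(L^2Av^2)$.
\end{lemma}

\begin{proof}
Fix $b$ and $\Pi$, and let $f$ be a random test. Except with probability
$4\kappa^4$, none of the four moves $(\xi,\zeta)=\pm(1,1),\pm(0,1)$ decreases
$\Phi$ by $\kappa$ or more. Suppose that this is the case. We will use the
inequality
$$(I\pm H/16)^{-1}\preceq I\mp H/16+H^2/128 .$$

First average over the two moves $\pm(1,1)$, which replace $\Sigma$ by
$\Sigma\pm\Delta/4$. If we keep the old $\tau$, the average of
$\E\psi_1+\E\psi_2$ is unchanged. So is the average of $p^\top Bp$. The average
of $\tr(B^{-1}\Sigma)$ is at most
$$1-\tr(H\Delta)/64+\tr(H^2\Sigma)/128\le1-\tr(H^2\Sigma)/128,$$
because $\tr(H\Delta)=s_b\tr H^2\ge\tr(H^2\Sigma)$. By concavity of the
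logarithm, one of these two moves decreases $\Phi$ by at least
$\tr(H^2\Sigma)/128$. Thus $\tr(H^2\Sigma)<128\kappa$.

Next let $\delta=\hat p^\top H\hat p-\tr(H\Sigma)$. The moves $\pm(0,1)$ increase
$\Phi$ by at most $\pm\delta/16+\tr(H^2\Sigma)/128$, so $|\delta|<32\kappa$. In
the exceptional case we still have $|\delta|\le4$. Therefore
$\E_{g,r}\delta^2=O(\kappa^2)$.

By the definition of $H$, we have $s_b\delta=\Cov(f,G)$ for
$$G=(\Pi\hat p\cdot x)^2-x^\top\Pi\Sigma\Pi x .$$
Equations (\ref{avg}) and (\ref{bands}) now give
$$|\Cov(\omega a_b,G)|=O(L\kappa)\,s_b\sqrt{t_b}\,|\hat p_b|=O(L\kappa m).$$
It remains to remove the centering and the second term of $G$. Since $\Sigma$ is
diagonal, both $\E a_b^2$ and $\E(\Pi\hat p\cdot x)^2$ are at most $m$. Also
$\E\,x^\top\Sigma x=\tr\Sigma^2\le8m$. Hence $|\E[\omega a_b]\,\E G|\le8m^{3/2}$.
When $\omega=1$, (\ref{bands}) gives
$x^\top\Sigma x\le\sum_{j}s_j|x_j|^2\le16Dm$, where the sum is over bands. So
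Cauchy--Schwarz gives
$|\E[\omega a_b\,x^\top\Pi\Sigma\Pi x]|\le\sqrt m\sqrt{16Dm\cdot8m}$. Altogether,
\begin{equation}\label{oneband}
\bigl|\E[\omega a_b(\Pi\hat p\cdot x)^2]\bigr|=O\bigl(Lm(\kappa+\sqrt m)\bigr).
\end{equation}

Finally, with $a_{\ge b}=\Pi_{\ge b}\hat p\cdot x$ and
$a_{>b}=\Pi_{>b}\hat p\cdot x$, we have
$$(\hat p\cdot x)^3=\sum_b(a_{\ge b}^3-a_{>b}^3)
=\frac12\sum_ba_b\,(3a_{\ge b}^2+3a_{>b}^2-a_b^2).$$
The three choices of $\Pi$ in (\ref{oneband}) account for all of these terms.
Summing over at most $L$ bands and multiplying by $\Gamma^{3/2}$ gives
$O(L^2v^2(\kappa\sqrt\Gamma+v))$, as claimed.
\end{proof}

\begin{lemma}\label{tilt}
In a stuck state, $\E[\omega u^2]\ge v^2/6$ and
$|\E[\omega uF(u)]|\le6v^2/\tau+O(LAv^2)$.
\end{lemma}

\begin{proof}
Let $G=|x|^2+\psi_1+\psi_2$, so that $G\ge0$ and $\E G\le17L$. Keeping the old
$\tau$, and using $\ln(1+z)\le z$, we see that a move with $\zeta=0$ increases
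$\Phi$ by at most $\xi\Cov(f,G)/4$.

For $f=\omega$ this shows that $|\Cov(\omega,G)|<4\kappa$. Hence, by
(\ref{tau}),
$$\E[(1-\omega)\psi_2]\le\E[(1-\omega)G]\le4\kappa+(L/D)\,17L\le1/4\le X/2 .$$
So $\E[\omega F(u)]\ge\E F(u)/2$, and the first claim follows from (\ref{F}).

For a random test, $|\Cov(f,G)|<4\kappa$ except with probability $2\kappa^4$,
and always $|\Cov(f,G)|\le34L$. Its mean square is thus $O(\kappa^2)$. Sum
(\ref{avg}) over the bands, using $\sum_b\sqrt{t_b}\,|\hat p_b|\le1$, to get
$$|\Cov(\omega u,G)|=O(L\kappa\sqrt\Gamma)=O(LA).$$
We bound the parts of this covariance other than $\E[\omega u\psi_2]$. The
centering term is at most $17Lv$. Since $|x|^2\le D$ when $\omega=1$, we have
$|\E[\omega u|x|^2]|\le v\sqrt D$. By (\ref{tau}),
$|\E[\omega u\psi_1]|\le2X/\tau$. Therefore
$$|\E[\omega u\psi_2]|\le2X/\tau+O(LA).$$
Multiplying by $\E F(u)/X\le3v^2/X$, and recalling that $X\ge1/2$, gives the
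second claim.
\end{proof}

\begin{lemma}\label{corr}
In a stuck state, $\E[\omega\chi u]\ge\gamma/8$.
\end{lemma}

\begin{proof}
By (\ref{F}) and the last two lemmas,
$\E[\omega|u|^3]\le(v^2/\tau)(6+O(L^2A\tau))$. We have
$\tau^2v^2\le XR\beta\le16LR\beta$, so our choices of $\beta$ and $\kappa$ give
$$L^2A\tau\le4\sqrt R\,L^{5/2}\sqrt\beta\,(1+\kappa\sqrt d)\le8c\sqrt R .$$
For small enough $c$ it follows that $\E[\omega|u|^3]\le7v^2/\tau$. By
Cauchy--Schwarz and Lemma~\ref{tilt},
\begin{equation}\label{first}
\E[\omega|u|]\ge\frac{\E[\omega u^2]^2}{\E[\omega|u|^3]}\ge\frac{\tau v^2}{252}.
\end{equation}

We claim that the bad pairs contribute at most a quarter of $\E[\omega|u|]$.
The pairs with $\tau|u|>120$ contribute at most
$(\tau/120)^2\cdot7v^2/\tau\le\tau v^2/2016$. The remaining bad pairs contribute
at most $120e^{120}\nu/\tau=O(\beta/\tau)$. Since
$\tau^2v^2\ge XR\beta/3\ge R\beta/6$, this is also at most $\tau v^2/2016$ when
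$R$ is a large enough constant. Comparison with (\ref{first}) proves the claim.

On all other pairs $\chi u=|u|\ge\gamma$. Thus
$\E[\omega\chi u]\ge\frac12\E[\omega|u|]$. With probability at least
$1/2-L/D\ge1/4$ a pair is not bad and has $\omega=1$, so
$\E[\omega|u|]\ge\gamma/4$.
\end{proof}

\begin{theorem}\label{weak}
Under the assumptions of this section, we can find a region $\Omega$, the
intersection of at most $3T+2$ strict or nonstrict polynomial inequalities of
degree at most two, such that
$$|\E_{\mu_0}[\chi\one_\Omega]|\ge\theta,\qquad\mbox{where }
\theta=\gamma/(16^{T+1}\sqrt d).$$
The expected time is $\exp(O(L^{9/2}\sqrt{\beta d}))$ times a polynomial in the
number of points.
\end{theorem}

\begin{proof}
Consider a stuck state, and return to the original coordinates, in which $|x|=1$
and $|p|\le1$. By Lemma~\ref{corr}, some coordinate $x^{(i)}$ has
$|\E[\omega\chi x^{(i)}]|\ge\gamma/(8\sqrt d)$. Since
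$$x^{(i)}=\int_0^1\bigl(\one[x^{(i)}>z]-\one[x^{(i)}<-z]\bigr)\,dz,$$
some axis-parallel halfspace $P$ has
$|\E[\omega\chi\one_P]|\ge\gamma/(16\sqrt d)$.

The value of each earlier function $f$ is determined by at most three
inequalities of degree at most two. Together these divide space into at most
$8^T$ cells. On each cell, $\mu/\mu_0$ is constant and at most $2^T$. So for one
of the cells, its intersection with $P$ and with $\{\omega=1\}$ is a suitable
region.

After each run we try all recorded states, cells, and combinatorially distinct
halfspaces $P$, and we repeat until a suitable region appears. By
Lemma~\ref{luck} the expected number of runs is $2^{O(LT)}$, and
$LT=O(L^{9/2}\sqrt{\beta d})$.
\end{proof}

\section{Choosing Among the Candidates}\label{choose}

We now return to inverse optimization. Fix the set $Z$ from Lemma~\ref{list}. We
associate with each example $(Y,y)$ the set of at most $N$ unit vectors
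$$V=\bigl\{(y'-y)/|y'-y|\;:\;y'\in Z(Y),\ y'\ne y\bigr\}.$$
If the example is clean, then $p^*\cdot x\ge\gamma$ for every $x\in V$.

We will construct an odd function $h$ on unit vectors, and say that candidate
$y$ {\em beats} $y'$ if $h((y'-y)/|y'-y|)>0$. Because $h$ is odd, at most one
member of $Z(Y)$ can beat all the others. Our rule returns that member if it
exists, and an arbitrary solution otherwise. Call an example {\em violated} if
$h(x)\le0$ for some $x\in V$. The rule is correct on every example that is
covered and not violated.

Theorem~\ref{weak} supplies the terms of $h$. Suppose that a finite distribution
on unit vectors $x$ has $p^*\cdot x\ge\gamma$ with probability at least
$1-\beta$. Apply the theorem to the pairs $(\chi x,\chi)$, where $\chi$ is a
uniformly random sign. Then one of the two odd functions
$\phi(x)=\pm(\one_\Omega(x)-\one_\Omega(-x))$ has mean at least $\theta$. We use
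this with $\beta=16/\alpha$, as follows.

\begin{enumerate}
\item Draw $n$ new examples, compute their sets $V_1,\dots,V_n$, and set $h=0$.
\item While more than $\epsilon n/4$ of these examples are violated:
\begin{enumerate}
\item Give each $x\in V_i$ the weight
$w_{i,x}=e^{-h(x)}/(1+\sum_{x'\in V_i}e^{-h(x')})$.
\item Find a function $\phi$ as above for the distribution proportional to these
weights.
\item Add $\theta\phi/2$ to $h$.
\end{enumerate}
\end{enumerate}

The weights within one example sum to less than one. This keeps a wrong example
from gaining influence merely by having many candidates.

\begin{lemma}\label{boost}
If at most $2\eta n$ of the $n$ examples are not clean, then every call to
Theorem~\ref{weak} has at most a fraction $16/\alpha$ of bad pairs, and the loop
ends within $M=\lceil32\ln(N+1)/(\epsilon\theta^2)\rceil$ iterations.
\end{lemma}

\begin{proof}
A violated example has total weight at least $1/2$, so the sum $w$ of all
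weights is at least $\epsilon n/8$. The examples that are not clean have weight
at most $2\eta n\le16w/\alpha$.

The loss $\sum_i\ln(1+\sum_{x\in V_i}e^{-h(x)})$ is nonnegative, and is initially
at most $n\ln(N+1)$. Its change in one iteration is at most
$$\sum_{i,x}w_{i,x}\bigl(e^{-\theta\phi(x)/2}-1\bigr)
\le w\,(-\theta^2/2+\theta^2/4)\le-\epsilon\theta^2n/32 .$$
The bound on the number of iterations follows.
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Suppose that some
unit vector explains all but a fraction $\eta$ of the examples with margin
$\gamma$, and let $CL^5\le\alpha\le d$. Then with probability at least $2/3$ we
can find a rule with error at most $\alpha\eta$. The number of examples, the
running time, and the time to apply the rule are all
$\eta^{-O(1)}\exp(O(L^{9/2}\sqrt{d/\alpha}))$.
\end{theorem}

\begin{proof}
We take $C=16/c^2$, so that $\beta=16/\alpha$ is in the range allowed in
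Section~\ref{region}, and run the algorithm above. It remains to choose $n$.

The function $h$ is determined by at most $M$ signs and $M(3T+2)$ inequalities
of degree at most two. Which of $n$ given examples are violated depends only on
the signs and on the truth values of those inequalities at $2nN$ points. Each
inequality is linear in $O(d^2)$ monomials, so it has $(2nN+1)^{O(d^2)}$
patterns of truth values. The number of possible sets of violated examples is
therefore $\exp(O(MTd^2\log(2nN)))$.

The Vapnik--Chervonenkis inequality~\cite{VC} states that the probability that
some event in a family has empirical frequency more than $\delta$ away from its
probability is at most $4S(2n)e^{-n\delta^2/8}$. Here $S(2n)$ bounds the number
of patterns that the family induces on $2n$ examples. We take
$\delta=\epsilon/4$. For some $n$ polynomial in $M$, $T$, $d$, $N$, and
$1/\eta$, this probability is at most $0.01$. By a Chernoff bound, so is the
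probability that the hypothesis of Lemma~\ref{boost} fails.

Outside these events and the failure of Lemma~\ref{list}, a new example is
violated with probability at most $\epsilon/2$ and uncovered with probability at
most $\epsilon/4$. So the error is less than $\epsilon=\alpha\eta$. Since
$1/\theta=2^{O(T)}$, Lemma~\ref{list} and Theorem~\ref{weak} give the stated
bound on the expected time. Stopping the algorithm at $100$ times this bound
adds at most $0.01$ to the failure probability.
\end{proof}

Representing a labeled point $(x,\chi)$ by the example $(\{x,-x\},-\chi x)$, we
obtain the following special case.

\begin{corollary}
Suppose that a distribution on labeled unit vectors in $\R^d$ has
$\Pr[\chi\,p^*\cdot x<\gamma]\le\eta$ for some unit vector $p^*$. For
$CL^5\le\alpha\le d$ we can learn a classifier with error at most $\alpha\eta$
in time $\eta^{-O(1)}\exp(O(L^{9/2}\sqrt{d/\alpha}))$.
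\end{corollary}

For a subgraph problem, suppose that there are at most $W$ edges, and that the
parameters and the coordinates of the edge costs are integers of magnitude at
most $W$. A unique optimum is then better than every other solution by at least
one, and so has margin at least $1/(dW^3)$.

\begin{corollary}
For minimum spanning trees, minimum weight matchings, or shortest paths in
acyclic graphs, with integer data as above, suppose that all but a fraction
$\eta$ of the examples are unique optima for one parameter vector. Then
Theorem~\ref{main} applies with $L=O(\log(dW))$, and its time bound includes the
cost of the oracle calls.
\end{corollary}

\section{Lower Bound}

We now show that the square root in Theorem~\ref{main} cannot be improved. We
hide a random set $S$ of $t$ coordinates in the parameters, and an independent
random set $T$ of $t$ coordinates in each example. The example will be clean
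whenever the two sets are disjoint, which fails with probability only about
$t^2/d$. On the other hand, the oracle will reveal nothing about a hidden set
until the algorithm guesses a half of the coordinates that contains it.

Let $\alpha\ge1$ and $\eta\le1/(2\alpha)$. Let $\ell$ be the largest even number
less than $d$, and let $t=\lfloor\sqrt{\ell/(2\alpha)}\rfloor$, which we may
assume to be positive. We use $\ell+1$ coordinates and set the remaining one, if
any, to zero. For $A\subseteq\{1,\dots,\ell\}$ let $\one_A$ be its indicator
vector. There are three kinds of solutions:
\begin{align*}
a_A&=(2t\,\one_A,\;0)&&\mbox{for $|A|=\ell/2$,}\\
b_j&=(\ell t\,\one_{\{j\}},\;t+1)&&\mbox{for $1\le j\le\ell$,}\\
y_T&=(\ell\,\one_T,\;t)&&\mbox{for $|T|=t$.}
\end{align*}
Let $Y_0$ consist of all the vectors $a_A$ and $b_j$. For sets $S$ and $T$ of
size $t$, form $Y_{S,T}$ from $Y_0$ by deleting each $a_A$ with
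$A\cap S=\emptyset$ and adding $y_T$. The oracle breaks ties by a fixed order in
which the vectors $y_T$ come last.

The set $S$ is chosen once, uniformly at random. With probability $2\alpha\eta$
an example is {\em hard}, and equals $(Y_{S,T},y_T)$ for a new uniformly random
$T$. Otherwise it is the trivial example $(\{0\},0)$.

\begin{lemma}\label{promise}
For every $S$, the unit vector in direction $(\one_S,1)$ explains all but a
fraction $\eta$ of the examples with margin $1/(3d^2)$.
\end{lemma}

\begin{proof}
Suppose that $S\cap T=\emptyset$. Under the parameters $(\one_S,1)$, the weight
of $y_T$ is $t$. Each $b_j$ has weight at least $t+1$, and each remaining $a_A$
has weight at least $2t\ge t+1$. All solutions have length at most $2\ell t$, so
the margin is at least $1/(4\ell t\sqrt{t+1})\ge1/(3d^2)$. The probability that
an example is hard and has $S\cap T\ne\emptyset$ is at most
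$2\alpha\eta\,t^2/\ell\le\eta$.
\end{proof}

\begin{lemma}\label{hide}
For any fixed parameter vector, the probability over $T$ that $y_T$ is strictly
lighter than every member of $Y_0$ is at most $2^{-t}$.
\end{lemma}

\begin{proof}
Write the parameter vector as $(q,q_0)$, with $q\in\R^\ell$. The first $\ell$
coordinates of every solution sum to $\ell t$, so we may shift $q$ by a constant
to make $\min_{1\le j\le\ell}q_j=0$. Let $U=\{j\in\{1,\dots,\ell\}:q_j<q_0/\ell\}$.

If $y_T$ is lighter than every $b_j$, then $\ell\sum_{j\in T}q_j<q_0$, and hence
$T\subseteq U$. If $y_T$ is lighter than every $a_A$, then
$\sum_{j\in A}q_j>q_0/2$ for all $A$ of size $\ell/2$, and hence $|U|<\ell/2$.
A random set of size $t$ lies in a fixed set of size at most $\ell/2$ with
probability at most $2^{-t}$.
\end{proof}

\begin{theorem}\label{lower}
Let $\alpha\ge1$, $0<\eta\le1/(2\alpha)$, and $\gamma=1/(3d^2)$. Suppose that an
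algorithm accesses instances only through the oracle, achieves ratio $\alpha$,
and makes at most $Q$ oracle calls in finding its rule and applying it once.
Then $Q\ge(2^t-3)/6$, where $t\ge\lfloor\sqrt{(d-2)/(2\alpha)}\rfloor$. This
holds regardless of the number of examples and the amount of other computation.
\end{theorem}

\begin{proof}
Train the algorithm on the distribution above, and apply its rule to a new hard
instance $Y_{S,T^*}$. By Lemma~\ref{promise}, with probability at least $2/3$
the rule has error at most $\alpha\eta$, and so is correct on at least half of
the hard examples. It therefore returns $y_{T^*}$ with probability at least
$1/3$.

Compare this execution with a {\em reference} execution that has the same random
choices and the same example solutions, and is also limited to $Q$ calls. In the
reference execution we answer calls on a training instance $Y_{S,T}$ using
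$Y_0\cup\{y_T\}$, and calls on the new instance using $Y_0$. This execution is
independent of both $S$ and $T^*$.

The two executions agree until one of two things happens. Either a reference
answer is a vector $a_A$ with $A\cap S=\emptyset$, or a call on the new instance
uses parameters under which $y_{T^*}$ is strictly lighter than all of $Y_0$.
Condition on the reference execution. For each of its calls, the first event has
probability at most $2^{-t}$, since $|A|=\ell/2$. So does the second, by
Lemma~\ref{hide}. The reference output equals $y_{T^*}$ with probability at most
$1/\binom\ell t\le2^{-t}$. Hence $1/3\le(2Q+1)2^{-t}$.
\end{proof}

\section{Conclusions}

Without errors, inverse parametric optimization takes polynomially many calls to
an optimization routine. We have shown that with errors, achieving ratio
$\alpha$ takes a number of calls exponential in $\sqrt{d/\alpha}$, and that an
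algorithm can match this exponent in its total running time, up to a power of
the precision $L$.

Our algorithm needs $\alpha\ge CL^5$, and improves on sampling only when
$d/\alpha$ exceeds a constant times $L^9$. In particular, it does not cover
arbitrary real parameters with no margin. Can the dependence on $\gamma$ be
removed, and can a constant ratio be achieved in time
$\exp(\widetilde O(\sqrt d))$? At the other end of the range, is the best ratio
for polynomial time closer to $d/\log d$ or to $d/\log^2d$?

The lower bound uses instances designed to hide information from the oracle's
caller. It leaves open the possibility of faster algorithms for halfspaces,
spanning trees, or shortest paths, although such algorithms would have to use
more about these problems than the ability to optimize.

Finally, our rule solves each instance under many parameter settings and
compares the results. In some applications one would prefer a single setting
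that can be shown to the user. Can such a setting, with ratio $\alpha$, be found
substantially faster than by sampling?

\end{document}
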